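\documentclass[aps,prb,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title{Optimal imaginary-time compression for machine learning of quantum phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum Monte Carlo configurations are too large to be used directly as images for a neural network, and one remedy is to keep only $N$ imaginary-time slices.
We determine how many slices are needed to preserve the winding number, which signals superfluidity.
For Bose-Hubbard and rotor models with hopping scale $J$, we prove that a constant times $\beta J$ slices give the winding number \emph{exactly}, with a failure probability exponentially small in the linear size. This holds in every phase and at every transition, and $N$ does not grow with the system.
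An explicit convolutional network with logarithmic receptive field performs the reconstruction. Its output, together with one slice, distinguishes insulators, solids, superfluids and supersolids without training on any of them.
Conversely, for weakly interacting rotors in $d\ge2$ dimensions, a sufficiently small multiple of $\beta J$ slices improves on a blind guess by at most a constant factor, whatever algorithm is used.
\end{abstract}

\maketitle

Neural networks can recognize phases of matter from Monte Carlo samples~\cite{carrasquilla,nieuwenburg}. For a classical system, a sample is a single picture of the lattice. For a quantum system of linear size $L$ in $d$ dimensions, quantum Monte Carlo (QMC) produces a whole history in imaginary time. In the stochastic series expansion (SSE) this history consists of order $\beta L^d$ pictures, where $\beta$ is the inverse temperature. Early studies therefore worked with small systems~\cite{chng} or with quantities measured beforehand~\cite{broecker}.

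Dong, Pollmann, and Zhang proposed to keep one slice and the $N$ differences between equally spaced slices, and to use these as the color channels of a convolutional neural network (CNN)~\cite{dong}. On $12\times12$ lattices they located continuous and first order transitions and found signatures of a supersolid that was absent from the training set. Density order is visible in a single slice, so the critical issue for this scheme is the winding number $\W$, whose fluctuations give the superfluid density~\cite{pollock}. Their regression of $\W^2$ became more accurate with increasing $N$. More recently, Ghosh \emph{et al.} avoided the loss of information by feeding the complete SSE operator string to the network, and predicted phase boundaries and the averaged superfluid density~\cite{ghosh}.

Both studies are numerical. They leave open whether the slices determine $\W$, how $N$ must grow with $L$ and $\beta$, and whether the answer changes at a critical point. Rigorous guarantees for learning phases, such as those of Ref.~\cite{huang}, concern measurements on a quantum state and do not address these questions. The difficulty is that, at a fixed spacing in time, an extensive number of indistinguishable particles hop between two slices.

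In this paper, we answer these questions analytically. Firstly, we show that a fixed spacing in imaginary time suffices to recover $\W$ exactly, for arbitrarily large systems. The SSE history can thus be compressed by a factor proportional to the volume. Secondly, we construct a CNN which performs this task, and bound the number of samples needed to identify a phase. Finally, we prove a converse for the rotor model: when the spacing exceeds a second constant, every method fails. The scaling $N\propto\beta J$ is therefore optimal.

We consider a periodic hypercubic lattice with $L^d$ sites, $L\ge4$, or the triangular lattice, regarded as a square lattice with one diagonal. The coordination number is $z$. Each bond $b$ has a fixed orientation and a displacement vector $\mathbf e_b$ with entries $0$ or $1$. The Hamiltonian is
\begin{equation}
H=D-\sum_b h_b ,
\label{H}
\end{equation}
where $D$ is diagonal in the occupation numbers $n_x$, and $h_b$ moves one particle across $b=\langle x,y\rangle$. Three cases are treated, in the grand canonical ensemble.

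(i) \emph{Hard-core bosons.} Here $h_b=t(a_x^\dag a_y+\mathrm{h.c.})$ with $t>0$, and $D$ is arbitrary. We set $J=t$.

(ii) \emph{Rotors}, which describe bosons at large filling~\cite{fisher}. Here $n_x\in\mathbb Z$, $h_b=J\cos(\varphi_x-\varphi_y)$ with $J>0$, and
\begin{equation}
D=\frac12\sum_{x,y}U_{xy}n_xn_y-\sum_x\mu_xn_x ,
\label{rotor}
\end{equation}
with a positive definite matrix $U$ and arbitrary $\mu_x$.

(iii) \emph{Soft-core bosons} without an occupation cutoff. The hopping is as in (i), and
\[
D=\frac U2\sum_xn_x(n_x-1)+\sum_{x<y}V_{xy}n_xn_y-\sum_x\mu_xn_x ,
\]
with $U>0$, $V_{xy}\ge0$ and $|\mu_x|\le\mu$. Our bounds contain a numerical parameter $A\ge1$, and in this case we set
\begin{equation}
J=2t\left[1+(\mu+zAt+1/\beta)/U\right].
\label{Jsoft}
\end{equation}
Cases (i) and (iii) include the two models of Ref.~\cite{dong}.

Expanding $Z=\Tr e^{-\beta H}$ in the hopping gives a probability distribution of world lines $n(\tau)$, $0\le\tau\le\beta$. We cut the time axis into $N$ slabs of width $\delta=\beta/N$. The compressed sample consists of $n(0)$ and the differences
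\[
s^{(i)}=n(i\delta)-n((i-1)\delta),\qquad i=1,\dots,N .
\]
Let $j^{(i)}_b$ be the net number of hops along $b$ in slab $i$. For an integer current $j$, write $(\partial j)_x$ for the net inflow at $x$ and $\X(j)=\sum_bj_b\mathbf e_b$ for the displacement. Then
\begin{equation}
\partial j^{(i)}=s^{(i)},\qquad \W=\frac1L\sum_{i=1}^N\X(j^{(i)}) .
\label{W}
\end{equation}
The compression keeps the divergence of each current and discards the current itself.

This is a decoding problem, with $s^{(i)}$ in the role of an error syndrome. We solve it by minimum-cost flow, which Temkin \emph{et al.} used for U(1) codes with independent noise~\cite{temkin}. In each slab, choose any integer current $\hat\jmath^{(i)}$ that minimizes $\|j\|_1=\sum_b|j_b|$ subject to $\partial j=s^{(i)}$. Inserting these currents in Eq.~(\ref{W}) defines an estimate $\hat\W$. The computation takes polynomial time~\cite{ahuja} and uses no knowledge of the couplings.

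\emph{Theorem 1.} Let $q=(z-1)\sqrt{e/A}<1$ and $N\ge2A\beta J$. In all three cases,
\begin{equation}
\Pr(\hat\W\ne\W)\le NL^d\,\frac{q^L}{1-q}.
\label{thm1}
\end{equation}

For hard-core bosons on the triangular lattice, for example, $N\ge136\,\beta t$ allows $q<1$, regardless of the interactions and the chemical potential. In SSE the slices are usually equally spaced in the operator index. Appendix~\ref{app:sse} shows that this costs a factor of three in $N$ and an additional error exponentially small in the volume.

To prove the theorem we must control the hops in a state that may have long-range or critical correlations. Fix a time interval of length $\tau\le\beta$, and let $k(S)$ be the number of hops, in either direction, on a set $S$ of bonds during this interval. Giving each of them a weight $A$ replaces $H$ by $H'=H-(A-1)\sum_{b\in S}h_b$ in the interval. With $Z'=\Tr e^{-\beta H'}$, H\"older's inequality for traces gives
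\[
\langle A^{k(S)}\rangle=\frac{\Tr\, e^{-\tau H'}e^{-(\beta-\tau)H}}{Z}\le\left(\frac{Z'}{Z}\right)^{\tau/\beta}.
\]
Moreover,
\begin{equation}
Z'/Z\le e^{(A-1)\beta J|S|}.
\label{Zratio}
\end{equation}
In cases (i) and (ii) this follows from $\|h_b\|=J$. Case (iii) is proved in Appendix~\ref{app:soft}. The factors of $\beta$ cancel. For $2AJ\tau\le1$ and $f>0$, Markov's inequality therefore yields
\begin{equation}
\Pr\big(k(S)\ge f|S|\big)\le\big(\sqrt e\,A^{-f}\big)^{|S|}.
\label{sparse}
\end{equation}
The hops in a thin slab thus obey the same kind of tail bound as independent rare errors, at any temperature.

We can now use a Peierls argument of the type introduced for the toric code~\cite{dennis}. Suppose that $\X(\hat\jmath)\ne\X(j)$ in some slab. The difference $\hat\jmath-j$ has no divergence, so it is a sum of oriented simple cycles, no two of which traverse a bond in opposite directions. One of them, $\Gamma$, has $\X(\Gamma)\neq0$ and hence length $\ell\ge L$. On its bonds $\Gamma_b(\hat\jmath_b-j_b)\ge1$, and convexity implies
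\[
|j_b+\Gamma_b|-|j_b|\le|\hat\jmath_b|-|\hat\jmath_b-\Gamma_b| .
\]
The sum of the right side over $\Gamma$ is at most zero, because $\hat\jmath$ is a minimizer. The left side is $+1$ on a bond without hops and at least $-1$ otherwise. Consequently $k(\Gamma)\ge\ell/2$, which by Eq.~(\ref{sparse}) has probability at most $(e/A)^{\ell/2}$ for a given cycle. There are at most $L^d(z-1)^\ell$ simple cycles of length $\ell$. Summing over $\ell\ge L$ and over the slabs proves Eq.~(\ref{thm1}).

The minimization above is global, while a convolutional filter sees only a small window. Our next question is whether a CNN can do the same job. It can, with windows much smaller than the system.

\emph{Theorem 2.} Let $A=256e^6(z-1)^4$ and $N\ge2A\beta J$. For every integer $r\ge z$ there is a CNN of rectified linear units with the following properties. It applies the same filter of radius $r+1$ to each channel $s^{(i)}$ and sums over positions and channels. Its number of weights is polynomial in $r$, and the weights depend only on $r$ and the lattice type. For $L\ge2r+4$, its output equals $L\W$ except with probability at most
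\begin{equation}
\epsilon=zNL^d\,2^{-r}.
\label{thm2}
\end{equation}

A radius of order $\log(NL^d/\epsilon)$ is thus sufficient. The filter solves the flow problem inside its window and reports the current on the central bond. Appendix~\ref{app:cnn} shows that the hops and all optimal currents are confined to small islands, on which overlapping windows agree.

Since $\W$ is recovered sample by sample, the joint distribution of $\W$ and the slices is reproduced within $\epsilon$ in total variation. The histograms used to tell first order from continuous transitions are therefore preserved by the compression. To identify the phases, define the superfluid density in lattice units and the density order by
\begin{align*}
\rho_s&=\langle|\W|^2\rangle/(d\beta L^{d-2}),\\
m_s&=\Big\langle\max_{\mathbf Q\ne0}\Big|L^{-d}\sum_xe^{i\mathbf Q\cdot x}n_x(0)\Big|^2\Big\rangle ,
\end{align*}
where $\mathbf Q$ runs over the lattice momenta. Let $\hat\rho_s$ and $\hat m_s$ be the corresponding averages over $M$ independent compressed samples, with $\W$ taken from the CNN. For $z\beta JL^d\ge2$, the moment bound in Appendix~\ref{app:soft} and Chebyshev's inequality give
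\begin{equation}
\Pr\big(|\hat\rho_s-\rho_s|\ge\eta J\big)\le\frac{6z^2}{M\eta^2}+M\epsilon .
\label{samples}
\end{equation}
This covers the distinction between a Mott insulator and a superfluid in all three models. For hard-core bosons the quantity averaged in $m_s$ lies in $[0,1]$, so we also have $\Pr(|\hat m_s-m_s|\ge\eta)\le1/(4M\eta^2)$.

Suppose that each of $\rho_s/J$ and $m_s$ is either below $\eta$ or above $3\eta$. Comparing both estimates with $2\eta$ then decides between a uniform insulator, a solid, a superfluid, and a state with both orders, which is the usual QMC criterion for a supersolid. The required number of samples is of order $\eta^{-2}$, independent of $L$ and $\beta$. In Ref.~\cite{dong} an untrained supersolid was inferred from the indecision of a binary classifier. Here its two orders are obtained separately, with error bounds and without labeled data.

We now turn to the converse. One might hope that a larger network, trained on the very Hamiltonian under study, could work with far fewer slices. The following result rules this out deep in the superfluid regime of the rotor model.

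\emph{Theorem 3.} Let $d\ge2$ and let $L$ be even. There are constants $\kappa,c,C>0$, depending only on the lattice type, such that the following holds for the rotor model with $\|U\|\le\kappa J$ and arbitrary $\mu_x$. Any estimate $\tilde\W$ based on $1\le N\le c\beta J$ slices satisfies
\begin{equation}
\Pr(\tilde\W=\W)\le C\,(\beta JL^{d-2})^{-d/2}.
\label{thm3}
\end{equation}
The estimator may know $H$ and $\beta$, have unlimited computing power, and choose the times of the slices adaptively.

For comparison, $\langle|\W|^2\rangle\le dz\beta JL^{d-2}$ by Appendix~\ref{app:soft}. At least half of the probability therefore lies in a ball of radius $(2dz\beta JL^{d-2})^{1/2}$. Always guessing the most likely value of $\W$, without looking at the sample, achieves the right side of Eq.~(\ref{thm3}) up to a constant factor. In the regime $\beta J\propto L\to\infty$, the success probability thus tends to one for large constant $N/\beta J$ and to zero for small constant $N/\beta J$.

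The proof is given in Appendix~\ref{app:converse}. Its main step compares the current in a thick slab with a classical Villain model at low temperature. The comparison holds for every pair of slices at the ends of the slab. Each unobserved slab therefore contributes an independent uncertainty to $\W$, whatever has been seen.

In conclusion, we have shown that of order $\beta J$ slices preserve the winding number of a QMC configuration, that a small explicit CNN recovers it, and that this number of slices is necessary for weakly interacting rotors. Several limitations remain. The constants are not optimized, particularly in Theorem~2, and they do not certify the specific choice $L=12$, $N=64$ of Ref.~\cite{dong}. The network is constructed, and we make no claim that gradient descent finds it. The converse is proved for rotors only. It concerns the winding of an individual sample and does not exclude learning a phase label from fewer slices. It would be interesting to extend it to hard-core bosons, and to decide whether a single critical spacing separates the two regimes.

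Related work: The closest decoding problem is that of Ref.~\cite{temkin}, where the currents are independent discrete Gaussian variables and a Berezinskii-Kosterlitz-Thouless threshold is found by replica field theory and simulation. Decoding of charges from density configurations is studied in Ref.~\cite{hauser}. Garban and Sep\'ulveda proved a related reconstruction transition for the Gaussian free field~\cite{garban}. In our setting the currents are those of an interacting quantum system at arbitrarily low temperature.

\appendix

\section{Soft-core bosons and moments of the winding number}
\label{app:soft}

We first prove Eq.~(\ref{Zratio}) in case (iii). Particle number is conserved and $D$ grows quadratically with it, so all the traces below converge. Let $\langle\cdot\rangle'$ be the Gibbs state of $H'$, whose hopping amplitudes $t'_{xy}$ are at most $At$. Put $m=\max_x\langle n_x\rangle'$. The Peierls-Bogoliubov inequality and $h_b\le t(n_x+n_y)$ give
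\begin{equation}
\ln\frac{Z'}{Z}\le\beta\langle H-H'\rangle'\le2tm\,(A-1)\beta|S| .
\label{PB}
\end{equation}
To bound $m$ we use a form of the energy-entropy inequality~\cite{fannes}. Let $E_u$ and $p_u$ be the energies and Gibbs weights of $H'$. Since $\beta(E_u-E_v)=\ln(p_v/p_u)\ge1-p_u/p_v$,
\begin{align*}
\beta\langle a_x^\dag[H',a_x]\rangle'
&=\sum_{u,v}p_v\,\beta(E_u-E_v)\,|\langle u|a_x|v\rangle|^2\\
&\ge\langle a_x^\dag a_x-a_xa_x^\dag\rangle'=-1 .
\end{align*}
Evaluating the commutator and using $V_{xy}\ge0$, we find
\[
U\langle n_x(n_x-1)\rangle'\le\sum_yt'_{xy}\langle a_x^\dag a_y\rangle'+\mu\langle n_x\rangle'+\frac1\beta .
\]
At a site where $\langle n_x\rangle'=m$, the Cauchy-Schwarz inequality turns this into $Um(m-1)\le(zAt+\mu)m+1/\beta$. Hence $m\le1+(\mu+zAt+1/\beta)/U$. Together with Eqs.~(\ref{PB}) and (\ref{Jsoft}), this proves Eq.~(\ref{Zratio}). The same $J$ works for every enhancement factor between $1$ and $A$.

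Next we bound the moments of $X_\alpha=LW_\alpha$ in all three cases. The weight $e^{\theta X_\alpha}$ multiplies forward and backward hops on bonds with $(\mathbf e_b)_\alpha=1$ by $e^{\pm\theta}$. The Hermitian part of the resulting Hamiltonian has these hoppings multiplied by $\cosh\theta$. We use $|\Tr e^B|\le\Tr e^{(B+B^\dag)/2}$~\cite{bhatia}. For unbounded occupations we apply it with a cutoff, which is then removed by monotone convergence of the world-line sums. Equation~(\ref{Zratio}) gives, for $\cosh\theta\le A$,
\[
\langle\cosh\theta X_\alpha\rangle\le e^{(\cosh\theta-1)\sigma^2},\qquad\sigma^2=z\beta JL^d/2 .
\]
For $\sigma\ge1$ and $\theta=1/\sigma$ the right side is less than $2$. Expanding the left side, we obtain
\begin{equation}
\langle X_\alpha^2\rangle\le2\sigma^2,\qquad\langle X_\alpha^4\rangle\le24\sigma^4 .
\end{equation}
The second moment of $|\W|^2/(d\beta L^{d-2})$ is therefore at most $6z^2J^2$. This gives the first term of Eq.~(\ref{samples}). The second term bounds the probability that the CNN errs on any of the $M$ samples.

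\section{Construction of the convolutional network}
\label{app:cnn}

Two bonds are called adjacent if they share a site. Distances and connectedness of bonds refer to this relation. The window $B_b$ consists of all bonds within distance $r$ of $b$, and a site is interior if all its bonds belong to $B_b$. For $L\ge2r+4$ the window fits in a box that does not wrap around the torus. We order its bonds lexicographically by their coordinates in the box and then by direction. This order is invariant under translations.

\emph{The filter.} Given one channel $s$, consider the integer currents $v$ on $B_b$ with $\partial v=s$ at all interior sites. Among those of minimal $\|v\|_1$, select the lexicographically smallest, and let $u_b$ be its value on $b$. The network outputs the sum of $\sum_bu_b\mathbf e_b$ over the channels.

\emph{Good slabs.} Call a slab good if every connected set $S$ of at least $r$ bonds has $k(S)<|S|/4$. A bond has $2(z-1)$ neighbors, so it lies in at most $[2e(z-1)]^\ell$ connected sets of size $\ell$. This cluster counting is familiar from threshold proofs for sparse codes~\cite{kovalev,gottesman}. By Eq.~(\ref{sparse}) with $f=1/4$ and our choice of $A$, a slab fails to be good with probability at most
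\[
\frac{zL^d}{2}\sum_{\ell\ge r}2^{-\ell}=zL^d2^{-r}.
\]
Equation~(\ref{thm2}) follows if $\X(u)=\X(j)$ in each good slab.

\emph{Islands.} Call a connected set $S$ heavy if $|S|\le2k(S)$. The islands are the connected components of the union of all heavy sets. Different islands share no site, and every bond with a hop belongs to an island.

Take two bonds of one island. Join them by a shortest chain of heavy sets $S_1,\dots,S_p$ in which consecutive sets share a site. Nonconsecutive sets are then disjoint, so their union $S$ obeys
\[
|S|\le2\sum_ik(S_i)\le4k(S).
\]
In a good slab this forces $|S|<r$. Hence, if $b$ belongs to an island, all sites of that island are interior to $B_b$.

\emph{Agreement of the windows.} Let $v$ be any minimizer in a window, and let $j'$ be the restriction of $j$ to that window. The current $j'$ satisfies the constraints. Let $S$ be a connected component of the union of the supports of $v$ and $j'$. Replacing $v$ by $j'$ on $S$ preserves the constraints, so minimality gives
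\[
\sum_{b\in S}|v_b|\le\sum_{b\in S}|j'_b|\le k(S).
\]
Since the currents are integers, $|S|\le2k(S)$. Every minimizer is therefore supported on the islands.

The minimization consequently splits into independent problems, one for each island meeting the window, and so does the lexicographic selection. If $b$ is in no island, then $u_b=j_b=0$. If $b$ is in an island $I$, the problem on $I$ has the constraint $\partial v=s$ at all sites of $I$, and is the same for all $b\in I$. Thus $u$ restricted to $I$ is a single solution of this problem, and $u-j$ has no divergence on $I$. Since $I$ lies in a box that does not wrap, this difference has zero displacement. Summing over the islands gives $\X(u)=\X(j)$.

\emph{The weights.} In a good slab $|s_x|<r$, since the $z$ bonds at $x$ are contained in a connected set of $r$ bonds. For integers $s_x$ and $p$, the indicator of $s_x\ge p$ equals
\[
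\mathrm{ReLU}(s_x-p+1)-\mathrm{ReLU}(s_x-p).
\]
One convolution of radius $r+1$ thus encodes the windows of the bonds leaving a site in $O(r^{d+1})$ bits. After merging the noninterior sites into one node, the filter is a minimum-cost flow problem. Its lexicographic solution is computable in time polynomial in $r$~\cite{ahuja}, and hence by a Boolean circuit of polynomial size. The gates $1-x$ and $\mathrm{ReLU}(x+y-1)$ implement this circuit exactly by $1\times1$ convolutions. A linear layer converts the output bits into $u_b\mathbf e_b$, and sum pooling completes the proof of Theorem~2.

\section{Slices in the operator index}
\label{app:sse}

In SSE one expands $e^{\beta\sum_bH_b}$, where the $H_b$ have nonnegative matrix elements and sum to $-H$ up to a constant. Consider a string of $\nu$ operators, cut into $N\ge3$ consecutive blocks of at most $\lceil\nu/N\rceil$ operators. Attach to the operators $\nu$ independent uniform times in $[0,\beta]$, sorted in increasing order. The off-diagonal operators then have the world-line distribution of the main text~\cite{sandvik}. Indeed, $\beta^\nu/\nu!$ is the volume of the ordered times, and the diagonal operators sum to an exponential.

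Suppose that a block is not contained in three consecutive slabs. It then contains all operators of two consecutive slabs and at least two more, so these slabs hold fewer than $\nu/N$ operators. Given $\nu$, their number of operators is binomial with mean $2\nu/N$. By the Chernoff bound, such a block exists with probability at most $N\langle e^{-\nu/4N}\rangle$.

The events excluded in the proofs of Theorems~1 and 2 are increasing in the hop counts. It is therefore enough to exclude them on the at most $N$ unions of three consecutive slabs. Both theorems follow for $N\ge6A\beta J$, with $N\langle e^{-\nu/4N}\rangle$ added to the error.

To bound this term, suppose that each $H_b$ includes a constant $c_0>0$ beyond what is needed for nonnegativity. The power series of the partition function then gives $\langle y^\nu\rangle\le e^{-(1-y)\beta c_0zL^d/2}$ for $0\le y\le1$. The additional error is at most $Ne^{-c_0z\delta L^d/16}$.

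\section{Loss of the winding number at strong compression}
\label{app:converse}

Here we prove Theorem~3. We use duplicated variables in the manner of Ginibre~\cite{ginibre}. For Gaussian weights, Eq.~(\ref{compare}) below is of the type proved by Regev and Stephens-Davidowitz~\cite{regev} and applied to height functions in Ref.~\cite{aizenman}. Treating the two copies as the indices of a positive matrix follows Lieb's spin reflection positivity~\cite{lieb}.

\emph{Step 1: A comparison inequality.} Let $\Phi$ and $\Psi$ be nonnegative summable functions on $\mathbb Z^n$, with $\Psi$ even. Write $\Phi\succeq\Psi$ if the matrix
\begin{equation}
\mathcal M(k,l)=\Phi\Big(\frac{k+l}2\Big)\Psi\Big(\frac{k-l}2\Big),\qquad k,l\in\mathbb Z^n,
\label{matrix}
\end{equation}
is positive semidefinite. Entries with noninteger arguments are zero. This relation is preserved by tensor products. Also $\Phi\succeq1_{\{0\}}$ always holds, since the matrix is then diagonal.

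For a linear map $P:\mathbb Z^n\to\mathbb Z^m$, let $\Phi_P(y)=\sum_{Pj=y}\Phi(j)$. If $\Phi\succeq\Psi$, then for all $y,v\in\mathbb Z^m$
\begin{equation}
\Phi_P(y)\Psi_P(v)\le\sqrt{\Phi_P(y+v)\Phi_P(y-v)}\;\Psi_P(0).
\label{compare}
\end{equation}
To see this, let $f_\pm$ be the indicator function of $Pk=y\pm v$. Substituting $k=j+j'$ and $l=j-j'$ gives $f_+^T\mathcal Mf_-=\Phi_P(y)\Psi_P(v)$ and $f_\pm^T\mathcal Mf_\pm=\Phi_P(y\pm v)\Psi_P(0)$. All sums converge absolutely, and Eq.~(\ref{compare}) is the Cauchy-Schwarz inequality.

\emph{Step 2: From a slab to independent bonds.} Consider rotor paths of duration $\lambda/J$ that start from occupations $n$. The total weight of those with net current $j$ is
\begin{align*}
\Phi_n(j)&=\langle j|e^{-\lambda H_1/J}|0\rangle,\\
H_1&=D(n+\partial j)-\frac J2\sum_b(T_b+T_b^{-1}),
\end{align*}
where $T_b$ raises $j_b$ by one. Let $H_2$ be the same operator with $D(n+\partial j)$ replaced by $uJ|j|^2/2$, where $u>0$ and $|j|$ is the Euclidean norm. Its weight factorizes as $\Psi(j)=\prod_b\psi(j_b)$, with
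\begin{equation}
\psi(m)=\langle m|e^{-\lambda[u\hat m^2-T-T^{-1}]/2}|0\rangle .
\label{psi}
\end{equation}
We claim that $\Phi_n\succeq\Psi$ for every $n$, provided that $2z\|U\|\le uJ$.

The product $\Phi_n(j)\Psi(j')$ evolves with $H_1\otimes1+1\otimes H_2$. At $\lambda=0$ its matrix (\ref{matrix}) is $|0\rangle\langle0|$. The four hopping terms of a bond shift $(k_b,l_b)$ by $(\pm1,\pm1)$. Their contribution to the time derivative of $\mathcal M$ is
\[
\frac J2\,(T_b+T_b^{-1})\,\mathcal M\,(T_b+T_b^{-1}).
\]
This map preserves positive semidefiniteness, and so does the exponential of its sum over $b$. The sum of the two potentials has the form
\[
F(k)+F(l)-\tfrac14\,k\cdot(uJ-\partial^TU\partial)\,l ,
\]
where the real function $F$ contains all dependence on $n$ and $\mu_x$. The matrix $uJ-\partial^TU\partial$ is positive semidefinite, because $\|\partial\|^2\le2z$. By the Schur product theorem, entrywise multiplication by the Boltzmann factor of this potential also preserves positive semidefiniteness. The potentials are bounded below and the hopping is bounded, so the Trotter formula proves the claim.

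\emph{Step 3: The bond weight has small curvature.} Write $\Delta f(m)=f(m+1)+f(m-1)-2f(m)$. We show that for every $\xi>0$ there are $u,\lambda>0$ with
\begin{equation}
|\Delta\ln\psi(m)|\le\xi\quad\text{for all }m\in\mathbb Z .
\label{curv}
\end{equation}
Let $\chi>0$ be the normalized ground state of $[u\hat m^2-T-T^{-1}]/2$, with energy $E$. It is even. It is also log-concave. Indeed, the Trotter factors in Eq.~(\ref{psi}) multiply by Gaussians and convolve with Poisson sequences. Both operations preserve log-concavity, and $\chi$ is the normalized limit of $\psi$ for $\lambda\to\infty$.

Put $\omega^\pm_m=\chi(m\pm1)/\chi(m)$ and $c_m=-\Delta\ln\chi(m)\ge0$. Then
\begin{equation}
\omega_m^++\omega_m^-=um^2-2E,\qquad\omega_m^+\omega_m^-=e^{-c_m}.
\label{eigen}
\end{equation}
For $m\ge0$ we have $\omega_m^+\le1$, and therefore $\omega_m^-=um^2+O(1)$. Hence $c_m=\ln(\omega^-_{m+1}/\omega^-_m)$ tends to zero and attains a maximum $c_*$. At a point $m$ where $c_m=c_*$, the second difference of the first relation in Eq.~(\ref{eigen}) gives
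\begin{align*}
2u&=\sum_\pm\omega_m^\pm\,(e^{c_m}+e^{-c_{m\pm1}}-2)\\
&\ge2e^{-c_*/2}(e^{c_*}+e^{-c_*}-2)\ge2(1-e^{-c_*})^2 .
\end{align*}
We fix $u$ so small that $c_*\le\xi/2$.

To pass from $\chi$ to $\psi$, consider the birth-death chain with rates $\omega_m^\pm/2$ and stationary distribution $\chi^2$. Its probability to go from $m$ to $0$ in time $\lambda$ is $e^{\lambda E}\psi(m)\chi(0)/\chi(m)$. For $m\ge1$, the mean time to reach $m-1$ from $m$ is
\[
\frac{2}{\omega_m^-}\sum_{p\ge m}\frac{\chi(p)^2}{\chi(m)^2}=O(m^{-2}).
\]
These times are summable, so the mean hitting time of $0$ is bounded uniformly in the starting point. By the strong Markov property, the transition probability converges to $\chi(0)^2$ uniformly in $m$. Thus $\Delta\ln\psi\to\Delta\ln\chi$ uniformly, and Eq.~(\ref{curv}) holds for a sufficiently large $\lambda$.

\emph{Step 4: From the bond weight to a Gaussian.} Let $g(m)=e^{-\gamma m^2/2}$ with $\gamma>0$. Equation~(\ref{curv}) implies $\psi\succeq g$ when $\xi$ is small enough, depending only on $\gamma$.

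To prove this, split the matrix (\ref{matrix}) into its even and odd blocks and divide each entry by $\sqrt{\psi(k)\psi(l)}$. With $m=(k-l)/2$, the entries become $g(m)e^{\vartheta(k,l)}$, where $|\vartheta|\le\xi m^2/2$. The Toeplitz matrix with entries $g(m)$ is bounded below by $\min_\theta\sum_mg(m)e^{im\theta}$, which is strictly positive by Poisson summation. The remainder has norm at most $\sum_mg(m)(e^{\xi m^2/2}-1)$. This tends to zero with $\xi$, and the claim follows.

\emph{Step 5: Winding in the Villain model.} On the $L\times L$ square torus with $L$ even, define
\[
Y(\w)=\sum_{\partial j=0,\ \X(j)=L\w}e^{-\gamma|j|^2/2},\qquad\w\in\mathbb Z^2 .
\]
We show that there are absolute constants $\gamma,p_0>0$ for which the distribution proportional to $Y$ gives probability at least $p_0$ to each of $(0,0)$, $(1,0)$ and $(0,1)$.

The currents of winding $\w$ form a coset of the lattice of currents of zero winding. Their component orthogonal to this lattice is the uniform current $\w/L$, whose squared norm is $|\w|^2$. By Poisson summation, a Gaussian lattice sum is largest at zero shift. Hence
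\begin{equation}
Y(\w)\le e^{-\gamma|\w|^2/2}\,Y(0).
\label{Yupper}
\end{equation}

For the lower bound we use the Fr\"ohlich-Spencer expansion~\cite{frohlich}, in the form of Theorem~1.6 of Kharash and Peled~\cite{kharash}. Its use for shifted integer heights also appears in Ref.~\cite{garban}. Let $\mathbb E$ be the expectation for a real field $\phi$ on the even torus, with density proportional to $\exp[-\frac{\gamma}{8\pi^2}\sum_{\langle x,y\rangle}(\phi_x-\phi_y)^2]$ and $\phi_0\in[-\pi,\pi)$. Let $\mathcal F$ be a Fej\'er kernel of any order, with constant term one. The theorem states that, for $\gamma$ below an absolute constant and every real field $\sigma$,
\begin{multline}
I(\sigma):=\mathbb E\prod_x\mathcal F(\phi_x+\sigma_x)\\
=\sum_{\mathcal N}c_{\mathcal N}\,\mathbb E\prod_{\varrho\in\mathcal N}\big[1+\zeta_\varrho\cos(\phi\cdot\bar\varrho+\sigma\cdot\varrho)\big].
\label{FS}
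\end{multline}
The sum is finite and $c_{\mathcal N}>0$. Each $\mathcal N$ is a family of nonzero integer functions $\varrho$ with disjoint supports and $\sum_x\varrho_x=0$. These data, the real functions $\bar\varrho$ and the real numbers $\zeta_\varrho$ do not depend on $\sigma$. If $d_\varrho$ is the diameter of the support of $\varrho$, then
\[
|\zeta_\varrho|\le\exp\Big[-\frac{c_1}{\gamma}\big(|\varrho|^2+\log_2(d_\varrho+1)\big)\Big]
\]
with an absolute constant $c_1>0$.

We take $\sigma_x=2\pi x_2/L$ for $0\le x_2<L$. Since $\varrho$ is integer and neutral, $\sigma\cdot\varrho$ is congruent modulo $2\pi$ to a number $s_\varrho$ with $|s_\varrho|\le2\pi|\varrho|^2d_\varrho/L$. Fix $\gamma\le2$ so small that $|\zeta_\varrho|\le1/2$ and $2|\zeta_\varrho|s_\varrho^2\le L^{-2}$ for all $\varrho$. The second derivative of $\ln(1+\zeta\cos\theta)$ is then at most $4|\zeta|$ in magnitude. The geometric mean of the products in Eq.~(\ref{FS}) at $\sigma$ and $-\sigma$ is therefore at least $\exp(-2\sum_\varrho|\zeta_\varrho|s_\varrho^2)$ times the product at $0$. A family has at most $L^2$ members, so
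\[
I(\sigma)+I(-\sigma)\ge2e^{-1}I(0).
\]

Now let the order of $\mathcal F$ tend to infinity. By Fej\'er's theorem this imposes $\phi_x\pm\sigma_x\in2\pi\mathbb Z$. The heights $\phi_x/2\pi\pm x_2/L$ are then integers and change by $\pm1$ around the torus. Their rotated gradients are exactly the currents of winding $\pm(1,0)$ on the dual torus, and $|j|^2=|\nabla\phi|^2/4\pi^2+1$. Thus $I(\pm\sigma)/I(0)\to e^{\gamma/2}Y(1,0)/Y(0)$, and
\[
Y(1,0)=Y(0,1)\ge e^{-2}\,Y(0).
\]
Together with Eq.~(\ref{Yupper}), this provides $p_0$.

\emph{Step 6: Completion of the proof.} Choose $\gamma$ by Step~5, then $\xi$ by Step~4, and then $u$ and $\lambda$ by Step~3. Set $\kappa=u/(2z)$ and $c=1/(4d\lambda)$.

Divide $[0,\beta]$ into $\lfloor\beta J/\lambda\rfloor$ cells of width $\lambda/J$ and a remainder. We give the estimator additional information: all slices at cell boundaries, the path in the remainder, and the whole path in each cell where it requests a slice. Since $1\le N\le c\beta J$, the number $K$ of unopened cells satisfies $K\ge\beta J/(2\lambda)\ge2d$. Given the boundary slices, the paths in different cells are independent. Opening some cells, even adaptively, does not change the distribution of the others. In an unopened cell with initial slice $n$ and difference $s$, the current has weight $\Phi_n(j)$ restricted to $\partial j=s$.

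Let $\Phi$ and $\Psi$ now denote the products of the weights of Step~2 over the unopened cells, and define
\[
Pj=\Big(\partial j^{(1)},\dots,\partial j^{(K)},\ \sum_i\X(j^{(i)})\Big).
\]
Finding $\W$ is equivalent to finding the last component $\X$. Its conditional distribution is $p(\X)\propto\Phi_P(s^{(1)},\dots,s^{(K)},\X)$.

For each direction $\alpha$, reserve $\lfloor K/d\rfloor$ of these cells. In each of them, select the $L^{d-2}$ parallel square-lattice planes spanned by the directions $\alpha$ and $\alpha+1$ modulo $d$. Let $G$ be the product of $g$ over the bonds of all selected planes and of $1_{\{0\}}$ over all other bonds, including the diagonals of the triangular lattice. Steps~2 and 4 give $\Phi\succeq\Psi$ and $\Psi\succeq G$.

We apply Eq.~(\ref{compare}) twice with $v=(0,L\w)$, $\w\in\mathbb Z^d$. For $\Phi\succeq\Psi$ we take $y=(s^{(1)},\dots,s^{(K)},\X)$. For $\Psi\succeq G$ we take $y=0$ and use that $\Psi_P$ is even. The result is
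\begin{align*}
\frac{p(\X+L\w)+p(\X-L\w)}2&\ge p(\X)\,\frac{\Psi_P(0,L\w)}{\Psi_P(0)}\\
&\ge p(\X)\,\frac{G_P(0,L\w)}{G_P(0)} .
\end{align*}
Summation over $\w$ yields
\begin{equation}
\max_{\X}p(\X)\le\frac{G_P(0)}{\sum_{\w}G_P(0,L\w)} .
\label{atom}
\end{equation}

The right side is the probability that the windings of independent Villain planes add up to zero. There are $R=\lfloor K/d\rfloor L^{d-2}\ge\beta JL^{d-2}/(4d\lambda)$ planes for each $\alpha$. By Step~5, the characteristic function of such a plane has squared modulus at most $1-2p_0^2(1-\cos\theta_\alpha)$. Fourier inversion bounds Eq.~(\ref{atom}) by
\[
\left[\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-Rp_0^2(1-\cos\theta)}\right]^d\le(p_0^2R)^{-d/2}.
\]
This holds for every value of the revealed information. Averaging over it proves Eq.~(\ref{thm3}) with $C=(4d\lambda/p_0^2)^{d/2}$.

\begin{thebibliography}{99}
\bibitem{carrasquilla} J. Carrasquilla and R. G. Melko, Nat. Phys. \textbf{13}, 431 (2017).
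\bibitem{nieuwenburg} E. P. L. van Nieuwenburg, Y.-H. Liu, and S. D. Huber, Nat. Phys. \textbf{13}, 435 (2017).
\bibitem{chng} K. Ch'ng, J. Carrasquilla, R. G. Melko, and E. Khatami, Phys. Rev. X \textbf{7}, 031038 (2017).
\bibitem{broecker} P. Broecker, F. F. Assaad, and S. Trebst, arXiv:1707.00663.
\bibitem{dong} X.-Y. Dong, F. Pollmann, and X.-F. Zhang, Phys. Rev. B \textbf{99}, 121104(R) (2019), arXiv:1806.00829.
\bibitem{pollock} E. L. Pollock and D. M. Ceperley, Phys. Rev. B \textbf{36}, 8343 (1987).
\bibitem{ghosh} A. Ghosh, M. Sarkar, Y.-J. Kao, and P. Chen, arXiv:2503.23098.
\bibitem{huang} H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, Science \textbf{377}, eabk3333 (2022).
\bibitem{fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B \textbf{40}, 546 (1989).
\bibitem{temkin} V. Temkin, Z. Weinstein, R. Fan, D. Podolsky, and E. Altman, arXiv:2512.22119.
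\bibitem{ahuja} R. K. Ahuja, T. L. Magnanti, and J. B. Orlin, \emph{Network Flows} (Prentice Hall, 1993).
\bibitem{dennis} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. \textbf{43}, 4452 (2002).
\bibitem{hauser} J. Hauser, K. Su, H. Ha, J. Lloyd, T. G. Kiely, R. Vasseur, S. Gopalakrishnan, C. Xu, and M. P. A. Fisher, arXiv:2602.16045.
\bibitem{garban} C. Garban and A. Sep\'ulveda, arXiv:2002.12284.
\bibitem{fannes} M. Fannes and A. Verbeure, Commun. Math. Phys. \textbf{55}, 125 (1977).
\bibitem{bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Sec.~IX.3.
\bibitem{kovalev} A. A. Kovalev and L. P. Pryadko, Phys. Rev. A \textbf{87}, 020304(R) (2013).
\bibitem{gottesman} D. Gottesman, Quantum Inf. Comput. \textbf{14}, 1338 (2014).
\bibitem{sandvik} A. W. Sandvik, R. R. P. Singh, and D. K. Campbell, Phys. Rev. B \textbf{56}, 14510 (1997).
\bibitem{ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
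\bibitem{regev} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. \textbf{31}, 749 (2017).
\bibitem{aizenman} M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.
\bibitem{lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{frohlich} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{kharash} V. Kharash and R. Peled, arXiv:1711.04720.
\end{thebibliography}

\end{document}
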